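\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\title[A short proof of the renewal Sanov theorem]{A short proof of the renewal version of the Sanov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}[1]{{\mathbf 1}_{#1}}

\begin{document}
\begin{abstract}
We give an elementary proof of the large deviations principle of Mariani and
Zambotti for the empirical measure of an i.i.d.\ sequence with state-dependent
holding times. The upper bound follows from a maximal inequality, and the lower
bound from the minimisation of a smooth function on $\bb R^k$. One of the
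original hypotheses turns out to be needed only for the entropy formula for the rate.
\end{abstract}

\maketitle

\section{Main results}
\label{s:1}

\subsection{Outline of the result}
\label{ss:1.1}
Let $x_1,x_2,\ldots$ be independent samples from a law $\bar\mu$ on a Polish
space. A particle visits these points in turn, and rests for a time $\tau(x_i)$
at $x_i$. The fraction of the interval $[0,t[$ that it spends in each set
defines a random probability measure $\pi_t$. For constant $\tau$, the large
deviations of $\pi_t$ are described by the Sanov theorem. Mariani and Zambotti
\cite{MZ} extended that theorem to holding times with possibly heavy tails.
Their rate $I$ is the sum of an entropy and of a linear term, and it can be
finite at measures that are singular with respect to $\bar\mu$.

Such measures are the main obstacle to the lower bound, because no absolutely
continuous change of $\bar\mu$ with finite mean holding time makes them typical.
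In \cite{MZ} they are reached through an explicit approximating sequence. The
purpose of this note is to prove the theorem without any such construction. We
work with the dual expression of the rate. Given a neighbourhood of an arbitrary
measure $\nu$, we tilt $\bar\mu$ at the minimum point of a truncated Laplace
transform with a quadratic penalty. The vanishing of the gradient shows at once
that the tilted process falls in the neighbourhood, and that the tilt is cheap
enough. Whether $\nu$ is singular plays no role.

\subsection{Mathematical setting}
\label{ss:1.2}
Let $\mc X$ be a Polish space with a compatible metric $d$. We write $\nu(f)$
for $\int f\,d\nu$, and $\|f\|$ for the supremum norm. The set $\mc P(\mc X)$ of
Borel probability measures carries the narrow topology, generated by the maps
$\nu\mapsto\nu(f)$ with $f$ in the space $C_b(\mc X)$ of bounded continuous
functions. When $\mc X$ is locally compact, the set $\mc M_1(\mc X)$ of positive
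Borel measures of mass at most $1$ carries the vague topology, generated in the
same way by continuous functions with compact support. The relative entropy of a
probability $p\,\bar\mu$ with respect to $\bar\mu$ is
$\mb H(p\,\bar\mu|\bar\mu)=\bar\mu(p\log p)$. We agree that $0\cdot\infty=0$.

The data are $\bar\mu\in\mc P(\mc X)$ and a Borel function
$\tau\colon\mc X\to[0,+\infty]$. The exponential integrability of $\tau$ near a
point, and near infinity, is measured by
\begin{align*}
\xi(x)&:=\sup\{c\ge0\,:\,\bar\mu(e^{c\tau}\un{U})<+\infty
   \text{ for some open } U\ni x\},\\
\xi^\infty&:=\sup\{c\ge0\,:\,\bar\mu(e^{c\tau}\un{K^c})<+\infty
   \text{ for some compact } K\}.
\end{align*}
The sets $\{\xi>c\}$ are open, so $\xi$ is Borel.\footnote{We follow the
numbering of the arXiv version of \cite{MZ}. Its formula (2) defines $\xi$ with
an infimum over the radius of a ball. A supremum is meant, and is what Section~2
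of that paper uses.} The hypotheses of \cite{MZ} are the following.
\begin{enumerate}
\item[(A1)] $0<\tau<+\infty$ holds $\bar\mu$-almost everywhere.
\item[(A2)] $\xi=+\infty$ holds $\bar\mu$-almost everywhere.
\item[(A3)] $\xi^\infty=+\infty$.
\item[(A4)] $\mc X$ is locally compact.
\end{enumerate}
Only (A1) is a standing assumption here. No statement below is affected by a
change of $\tau$ on a $\bar\mu$-null set, so we take $0<\tau<+\infty$
\emph{everywhere}.

Under $\bb P$, let $(x_i)_{i\ge1}$ be i.i.d.\ with law $\bar\mu$. Put $S_0:=0$
and $S_n:=\sum_{i=1}^n\tau(x_i)$, so that $S_n\to+\infty$ almost surely, and
define
\begin{equation*}
X_s:=x_n\quad\text{for } s\in[S_{n-1},S_n[,\qquad\qquad
\pi_t:=\frac1t\int_0^t\delta_{X_s}\,ds .
\end{equation*}
The law of $\pi_t$ is denoted by $\mb P_t$.

\subsection{Some examples}
\label{ss:1.3}
The following cases illustrate the behaviour of $\xi$. All of them satisfy (A1)
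and (A3).
\begin{enumerate}[\upshape(a)]
\item For $\tau\equiv1$ one has $\xi\equiv+\infty$, and Theorem~\ref{t:1} below
is the Sanov theorem in the narrow topology.
\item Let $\bar\mu$ be the Lebesgue measure on $[0,1]$ and $\tau(x)=1/x$. Then
$\xi(0)=0$ and $\xi=+\infty$ elsewhere. Thus (A2) holds, and the rate vanishes
at the singular measure $\delta_0$.
\item With the same $\bar\mu$, let $\tau(x)=\sum_{n\ge1}4^{-n}/|x-r_n|$, where
$(r_n)$ is dense in $[0,1]$. The series converges almost everywhere, since
$\sqrt\tau$ is integrable. But $\tau$ is integrable on no interval, so
$\xi\equiv0$ and (A2) fails.
\end{enumerate}

\subsection{Large deviations results}
\label{ss:1.4}
We use the customary terminology.

\begin{definition}
A function $F\colon\mc Y\to[0,+\infty]$ on a Polish space is \emph{good} if it is
finite somewhere and has compact sublevel sets. Probability measures
$(\mb Q_t)_{t>0}$ on $\mc Y$ satisfy a \emph{good large deviations principle}
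with rate $F$ if $F$ is good and, for all closed $\mc C$ and open $\mc O$,
\begin{equation*}
\varlimsup_{t\to+\infty}\frac1t\log\mb Q_t(\mc C)\le-\inf_{\mc C}F,
\qquad
\varliminf_{t\to+\infty}\frac1t\log\mb Q_t(\mc O)\ge-\inf_{\mc O}F .
\end{equation*}
\end{definition}

For a finite measure $\nu$, let $\nu=\nu_a+\nu_s$ be the Lebesgue decomposition
with respect to $\bar\mu$, and let $m:=\nu_a(1/\tau)$. If $0<m<+\infty$, then
$\bar\nu_a:=(m\tau)^{-1}\nu_a$ is a probability measure. The functional of
Mariani and Zambotti is
\begin{equation}
\label{e:I}
I(\nu):=
\begin{cases}
\nu_s(\xi) & \text{if } m=0,\\
m\,\mb H(\bar\nu_a|\bar\mu)+\nu_s(\xi) & \text{if } 0<m<+\infty,\\
+\infty & \text{if } m=+\infty.
\end{cases}
\end{equation}
Call a Borel function $f\colon\mc X\to[-\infty,+\infty]$ \emph{admissible} if
$\bar\mu(e^{\tau f})\le1$, and set
\begin{equation}
\label{e:R}
R(\nu):=\sup\{\nu(f)\,:\,f\in C_b(\mc X)\text{ admissible}\},
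\qquad \nu\in\mc P(\mc X).
\end{equation}

\begin{proposition}
\label{p:1}
The functional $R$ is nonnegative and convex, and it is good if \textup{(A3)}
holds. Moreover $R\le I$ on $\mc P(\mc X)$, with equality if \textup{(A2)} holds.
\end{proposition}

\begin{theorem}
\label{t:1}
Under \textup{(A3)}, the laws $\mb P_t$ satisfy a good large deviations principle
on $\mc P(\mc X)$ with rate $R$. In particular, under \textup{(A2)} and
\textup{(A3)} they do so with rate $I$.
\end{theorem}

Without (A3), mass may escape to infinity at a finite cost.

\begin{theorem}
\label{t:2}
Under \textup{(A2)} and \textup{(A4)}, the laws $\mb P_t$ satisfy a good large
deviations principle on $\mc M_1(\mc X)$ with the convex rate
\begin{equation*}
I'(\nu):=I(\nu)+(1-\nu(\mc X))\,\xi^\infty .
\end{equation*}
\end{theorem}

These statements contain Theorems~1.3 and~1.6 of \cite{MZ}, together with the
accompanying Propositions~1.2 and~1.5.

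\begin{remark}
Our proof of the lower bound uses \textup{(A1)} alone. As $R\le I$, the lower
bound with rate $I$ therefore holds without \textup{(A2)}, contrary to a comment
at the end of \cite[Section~1.4]{MZ}. The identity $R=I$, however, can fail. In
example \textup{(c)}, admissible continuous functions are nonpositive, so
$R\equiv0$, whereas $I(\bar\mu)>0$.
\end{remark}

\subsection{Outlook}
\label{ss:1.5}
A linear term in the rate, caused by heavy tails, was found by Lefevere, Mariani
and Zambotti \cite{LMZ} for the empirical measure of the recurrence times of a
renewal process. Markov renewal processes on finite and countable spaces are
treated in \cite{MZ2,JJW}. Zamparo \cite{Z} obtains large deviations bounds for
renewal-reward processes from the Cram\'er theorem in Banach spaces. In his
setting the unfinished holding interval earns no reward, and the upper and lower
rates may differ.

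The closest argument to ours is the original one. The formula $I=R$, with lower
semicontinuous test functions on a compact space, is
\cite[Proposition~2.4]{MZ}. From that paper we take this formula, which we
reprove, the argument for its easy half $R\le I$, and the idea of basing the
upper bound on it. Lemma~\ref{l:max} is the classical Lundberg inequality, see
\cite[Chapter~XIII]{A}, and Lemma~\ref{l:tilt} is Cram\'er's change of measure.
Two further devices are adapted from proofs of the Cram\'er theorem, see
\cite[Sections~2.2 and~2.3]{DZ}. One is truncation combined with nested compact
level sets. The other is the quadratic penalty, an analytic counterpart of
regularisation by a small Gaussian noise.

What we add is the observation that these devices, applied to \eqref{e:R}, give
the whole lower bound. This removes the approximation of singular measures and
the tail asymptotics behind it \cite[Proposition~2.6 and Lemma~2.5]{MZ}, as well
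as the entropy method for stopped sequences
\cite[Remark~3.2 and Lemma~3.3]{MZ}. We also do without the renewal theorem, the
minimax lemma, the embedding in the Hilbert cube and the regularisations of
$\xi$. No large deviations theorem is used. Besides textbook measure theory (the
theorems of Lusin, Tietze and Prokhorov), we need the strong law of large
numbers and Ville's maximal inequality: a nonnegative supermartingale started at
$1$ ever exceeds $\lambda>0$ with probability at most $1/\lambda$.

\section{The functionals $I$ and $R$}
\label{s:2}
The aim of this section is Proposition~\ref{p:1}. Before turning to it, we check
that the locally compact case requires no separate work.

\begin{proof}[Proof of Theorem~\ref{t:2}, given Proposition~\ref{p:1} and
Theorem~\ref{t:1}]
Let $\mc Y=\mc X\cup\{\partial\}$ be the one-point compactification, with
$\partial$ isolated if $\mc X$ is compact. It is a compact metrisable space. Set
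$\bar\mu(\{\partial\})=0$ and $\tau(\partial)=1$. The function $\xi$ computed in
$\mc Y$ is unchanged on the open subset $\mc X$. Also
$\xi(\partial)=\xi^\infty$, because the open neighbourhoods of $\partial$ are
the complements of the compact subsets of $\mc X$. Hence (A1) and (A2) hold on
$\mc Y$, and so does (A3), by compactness.

Restriction to $\mc X$ is a continuous affine bijection from the compact space
$\mc P(\mc Y)$ to the Hausdorff space $\mc M_1(\mc X)$, hence a homeomorphism.
It thus transports the large deviations principle on $\mc P(\mc Y)$, and its
good convex rate, to $\mc M_1(\mc X)$. The preimage of $\nu$ is
$\nu+(1-\nu(\mc X))\delta_\partial$. Since $\delta_\partial$ is singular with
respect to $\bar\mu$, the value of \eqref{e:I} at this measure is $I'(\nu)$.
\end{proof}

Assumption (A3) enters only through the next lemma.

\begin{lemma}
\label{l:V}
Under \textup{(A3)} there is an admissible lower semicontinuous function
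$V\colon\mc X\to[-1,+\infty]$ such that
$\mc K_a:=\{\nu\in\mc P(\mc X)\,:\,\nu(V)\le a\}$ is compact for every $a\ge0$.
\end{lemma}

\begin{proof}
Let $\eta:=1-\bar\mu(e^{-\tau})>0$. For each $n\ge1$ the measure
$e^{n\tau}\bar\mu$ is finite outside some compact set, and finite Borel measures
on $\mc X$ are tight. So there are compact sets $K_1\subset K_2\subset\cdots$
with $\bar\mu(e^{n\tau}\un{K_n^c})\le2^{-n}\eta$. In particular their union has
full $\bar\mu$-measure. The lower semicontinuous function
$V:=-1+\sum_{n\ge1}\un{K_n^c}$ equals $-1$ on $K_1$ and $n-1$ on
$K_{n+1}\setminus K_n$, whence
$\bar\mu(e^{\tau V})\le\bar\mu(e^{-\tau})+\eta=1$. The set $\mc K_a$ is closed,
and its elements satisfy $\nu(K_n^c)\le(a+1)/n$. It is compact by the Prokhorov
theorem.
\end{proof}

In \eqref{e:R}, continuity of the test function can be traded for the bound
$f\le\xi$.

\begin{lemma}
\label{l:lusin}
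Let $\nu\in\mc P(\mc X)$, and let $g$ be admissible, with $g\le\xi$ everywhere
and with $\nu$-integrable negative part. Then $\nu(g)\le R(\nu)$.
\end{lemma}

\begin{proof}
Fix $\eps\in\,]0,1[$. Suppose first that, for some constant $M>0$,
\begin{equation}
\label{e:strict}
|g|\le M,\qquad g<\xi\ \text{ everywhere},\qquad \bar\mu(e^{\tau g})<1 .
\end{equation}
The theorems of Lusin and Tietze provide a compact set $K$ with
$\nu(K^c)\le\eps$, and a continuous $h\colon\mc X\to[-M,M]$ equal to $g$ on $K$.
For $x\in K$ we have $h(x)<\xi(x)$, so $\bar\mu(e^{c\tau}\un{U})<+\infty$ for
some $c>h(x)$ and some open $U\ni x$. Thus $e^{\tau h}$ is $\bar\mu$-integrable
on the neighbourhood $U\cap\{h<c\}$ of $x$. As $K$ is compact, $e^{\tau h}$ is
$\bar\mu$-integrable on $D:=\{d(\cdot,K)<\delta\}$ for some $\delta>0$.

The bounded continuous functions
\begin{equation*}
f_j:=\max\{h-j\,d(\cdot,K),\,-M\}
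\end{equation*}
equal $g$ on $K$, and tend to $-M\le g$ outside $K$ as $j\to+\infty$. For
$j\ge2M/\delta$ we have $e^{\tau f_j}\le1+e^{\tau h}\un{D}$. Dominated
convergence gives $\lim_j\bar\mu(e^{\tau f_j})\le\bar\mu(e^{\tau g})<1$. Hence
$f_j$ is admissible for large $j$, and $R(\nu)\ge\nu(f_j)\ge\nu(g)-2M\eps$. This
proves the lemma under \eqref{e:strict}.

In general, let $g_M:=\max\{-M,\min\{g-\eps,M\}\}$. Then $g_M<\xi$ everywhere, and
\begin{equation*}
\bar\mu(e^{\tau g_M})\le\bar\mu(e^{\tau(g-\eps)})+\bar\mu(e^{-M\tau}).
\end{equation*}
Since $\tau>0$, the first term on the right is less than $1$, and the second
tends to $0$ as $M\to+\infty$. So $g_M$ satisfies \eqref{e:strict} for large
$M$. By monotone convergence of the positive and negative parts,
$R(\nu)\ge\lim_M\nu(g_M)=\nu(g)-\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:1}]
The functional $R$ is a supremum of continuous linear maps, one of which is
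zero. It is therefore nonnegative, convex and lower semicontinuous.

Fix $\nu\in\mc P(\mc X)$ and let $m=\nu_a(1/\tau)$. If $m=0$, then $\nu_a=0$. If
$0<m<+\infty$, let $p:=d\bar\nu_a/d\bar\mu$, so that $\nu_a=m\,\tau p\,\bar\mu$.

\smallskip
\emph{The inequality $R\le I$.} We may assume $m<+\infty$. Let $f\in C_b(\mc X)$
be admissible. If $0\le c<f(x)$, then $e^{c\tau}$ is $\bar\mu$-integrable on the
neighbourhood $\{f>c\}$ of $x$. Hence $f\le\xi$, and $\nu_s(f)\le\nu_s(\xi)$.
This settles the case $m=0$. If $m>0$, the elementary inequality
$pu\le p\log p-p+e^u$ with $u=\tau f$ gives in addition
\begin{equation*}
\nu_a(f)=m\,\bar\mu(p\,\tau f)
\le m\big[\bar\mu(p\log p)-1+\bar\mu(e^{\tau f})\big]
\le m\,\mb H(\bar\nu_a|\bar\mu).
\end{equation*}

\smallskip
\emph{The inequality $I\le R$ under \textup{(A2)}.} Choose a $\bar\mu$-null
Borel set $N$ that carries $\nu_s$ and contains $\{\xi<+\infty\}$. Choose
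$\delta>0$ with $\bar\mu(e^{-\tau})+e\,\bar\mu(\tau<\delta)\le1$. Define
$g:=\xi$ on $N$, and outside $N$ set
\begin{equation*}
g:=
\begin{cases}
0 & \text{if } m=0,\\
\tau^{-1}\log p & \text{if } 0<m<+\infty,\\
\tau^{-1}\un{\{\tau<\delta\}}-1 & \text{if } m=+\infty.
\end{cases}
\end{equation*}
In each case $g$ is admissible and $g\le\xi$. In the second case
$\nu_a(g)=m\,\bar\mu(p\log p)$, and the negative part of $g$ is $\nu$-integrable
because $p\log p\ge-1/e$. In the third case $g\ge-1$ and
$\nu_a(g)\ge m-\delta^{-1}-1=+\infty$. Thus $\nu(g)=I(\nu)$ in all cases, and
Lemma~\ref{l:lusin} yields $I(\nu)\le R(\nu)$.

\smallskip
\emph{Goodness under \textup{(A3)}.} The function $V$ of Lemma~\ref{l:V} is an
increasing limit of functions in $C_b(\mc X)$, which are admissible since $V$
is. Hence $\nu(V)\le R(\nu)$, and $\{R\le a\}$ is a closed subset of $\mc K_a$.
Finally, for large $L$, we have $R\le I<+\infty$ at the probability measure
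proportional to $\tau\un{\{\tau\le L\}}\bar\mu$.
\end{proof}

\section{Large deviations of the empirical measure}
\label{s:3}
We now prove the two bounds with rate $R$. Neither $\xi$ nor the relative
entropy appears in this section. Given a function $f$, consider the random walk
$W_n:=\sum_{i=1}^n\tau(x_i)f(x_i)$, with $W_0=0$. The process $t\,\pi_t(f)$
interpolates it linearly:
\begin{equation}
\label{e:interp}
t\,\pi_t(f)=W_n-(S_n-t)f(x_n)\qquad\text{for } S_{n-1}\le t\le S_n .
\end{equation}

\begin{lemma}
\label{l:max}
If $f$ is admissible and bounded from below, then
$\bb P(\pi_t(f)>a)\le e^{-ta}$ for all $t>0$ and $a\ge0$.
\end{lemma}

\begin{proof}
Such an $f$ is finite $\bar\mu$-almost everywhere, and $(e^{W_n})_{n\ge0}$ is a
nonnegative supermartingale started at $1$. By \eqref{e:interp},
$t\,\pi_t(f)\le\sup_nW_n$. Apply the maximal inequality with $\lambda=e^{ta}$.
\end{proof}

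\begin{proof}[Proof of Theorem~\ref{t:1}, upper bound]
Let $\mc C$ be closed. There is nothing to prove if $\inf_{\mc C}R=0$, so let
$0\le a<\inf_{\mc C}R$. By \eqref{e:R}, the open sets $\{\nu\,:\,\nu(f)>a\}$,
with $f\in C_b(\mc X)$ admissible, cover $\mc C$. A finite number $k$ of them
cover the compact set $\mc C\cap\mc K_a$. The rest of $\mc C$ lies in
$\{\nu\,:\,\nu(V)>a\}$. Lemma~\ref{l:max} therefore gives
$\mb P_t(\mc C)\le(k+1)e^{-ta}$ for all $t>0$. Let $t\to+\infty$, and then
$a\uparrow\inf_{\mc C}R$.
\end{proof}

For the lower bound we only need changes of measure under which the holding
times are bounded.

\begin{lemma}
\label{l:tilt}
Let $f\in C_b(\mc X)$ and $L<+\infty$ satisfy
$Z:=\bar\mu(e^{\tau f}\un{\{\tau\le L\}})\ge1$. Let $\rho$ be the probability
measure proportional to $\tau\,e^{\tau f}\un{\{\tau\le L\}}\,\bar\mu$. Then, for
every open $\mc O\ni\rho$,
\begin{equation*}
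\varliminf_{t\to+\infty}\frac1t\log\mb P_t(\mc O)\ge-\rho(f).
\end{equation*}
In particular $\rho(f)\ge0$.
\end{lemma}

\begin{proof}
Under $\bb Q$, let the $x_i$ be i.i.d.\ with law
$\bar\rho:=Z^{-1}e^{\tau f}\un{\{\tau\le L\}}\,\bar\mu$. For
$\varphi\in C_b(\mc X)$, the strong law of large numbers gives, $\bb Q$-almost
surely,
\begin{equation*}
\pi_{S_n}(\varphi)=\frac{\sum_{i\le n}\tau(x_i)\varphi(x_i)}{\sum_{i\le n}\tau(x_i)}
\longrightarrow\frac{\bar\rho(\tau\varphi)}{\bar\rho(\tau)}=\rho(\varphi).
\end{equation*}
Moreover $|\pi_t(\varphi)-\pi_{S_n}(\varphi)|\le2L\|\varphi\|/t$ for
$S_n\le t\le S_{n+1}$, so $\pi_t(\varphi)\to\rho(\varphi)$ as well. Fix $\eps>0$
and let $\mc U:=\{\sigma\in\mc O\,:\,\sigma(f)<\rho(f)+\eps\}$. This open set
contains a neighbourhood of $\rho$ defined by finitely many test functions.
Hence $\bb Q(\pi_t\in\mc U)\to1$.

The event $\{\pi_t\in\mc U,\ S_{n-1}<t\le S_n\}$ is determined by
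$x_1,\ldots,x_n$. On this event, by $Z\ge1$ and \eqref{e:interp},
\begin{equation*}
\frac{d\bar\rho^{\otimes n}}{d\bar\mu^{\otimes n}}
\le e^{W_n}\un{\{\tau(x_n)\le L\}}
\le e^{t\pi_t(f)+L\|f\|}
\le e^{t(\rho(f)+\eps)+L\|f\|}.
\end{equation*}
Integrating over the event and summing over $n\ge1$, we obtain
\begin{equation*}
\bb Q(\pi_t\in\mc U)\le e^{t(\rho(f)+\eps)+L\|f\|}\,\mb P_t(\mc O).
\end{equation*}
The bound follows as $t\to+\infty$ and then $\eps\downarrow0$. The choice
$\mc O=\mc P(\mc X)$ gives $\rho(f)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}, lower bound]
Let $\mc O$ be open, $\nu\in\mc O$ and $R(\nu)<a<+\infty$. We have to show that
$\varliminf_t\frac1t\log\mb P_t(\mc O)\ge-a$. There is a bounded continuous map
$\varphi\colon\mc X\to\bb R^k$ such that
\begin{equation}
\label{e:nbhd}
\nu(\varphi)=0,\qquad
\{\sigma\in\mc P(\mc X)\,:\,|\sigma(\varphi)|^2\le a\}\subset\mc O,
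\end{equation}
where $|\cdot|$ is the Euclidean norm. Indeed, take the test functions defining
a basic neighbourhood of $\nu$ inside $\mc O$, subtract their $\nu$-means, and
multiply them by a large constant. For $\theta\in\bb R^k$, and for $L$ large
enough that $\bar\mu(\tau\le L)>0$, set
\begin{equation*}
f_\theta:=a+2\,\theta\cdot\varphi+|\theta|^2,\qquad
Z_L(\theta):=\bar\mu\big(e^{\tau f_\theta}\un{\{\tau\le L\}}\big).
\end{equation*}
Since $\nu(f_\theta)\ge a>R(\nu)$, no $f_\theta$ is admissible. By monotone
convergence,
\begin{equation}
\label{e:notadm}
\lim_{L\to+\infty}Z_L(\theta)=\bar\mu(e^{\tau f_\theta})>1
\qquad\text{for every }\theta\in\bb R^k .
\end{equation}

Each $Z_L$ is smooth, because $\tau$ and $\varphi$ are bounded on the domain of
integration. It tends to $+\infty$ as $|\theta|\to+\infty$, because $\tau>0$ and
$f_\theta\ge|\theta|^2-2\|\varphi\|\,|\theta|$. The sets $\{Z_L\le1\}$ are thus
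compact. They decrease with $L$, and their intersection is empty by
\eqref{e:notadm}. So one of them is empty, and we fix $L$ such that $Z_L>1$ on
all of $\bb R^k$.

Let $\theta$ be a minimum point of $Z_L$, and let $\rho$ be the measure
associated with $f_\theta$ and $L$ in Lemma~\ref{l:tilt}. The equation
\begin{equation*}
0=\nabla Z_L(\theta)
=2\,\bar\mu\big((\varphi+\theta)\,\tau\,e^{\tau f_\theta}\un{\{\tau\le L\}}\big)
\end{equation*}
says that $\rho(\varphi)=-\theta$. Consequently
\begin{equation*}
\rho(f_\theta)=a-|\rho(\varphi)|^2 .
\end{equation*}
The left hand side is nonnegative by Lemma~\ref{l:tilt}, so $\rho\in\mc O$ by
\eqref{e:nbhd}. The same lemma then gives
\begin{equation*}
\varliminf_{t\to+\infty}\frac1t\log\mb P_t(\mc O)\ge-\rho(f_\theta)\ge-a .
\qedhere
\end{equation*}
\end{proof}

\end{document}
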